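\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pf}{\noindent\textbf{Proof}\ \ }
\newcommand{\done}{\ \ \ $\blacksquare$\medskip}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ \ }

\title{A short proof of the Hamiltonian Hopf bifurcation theorem with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chossat, Ortega, and Ratiu bounded from below the number of relative periodic orbits in a symmetric Hamiltonian Hopf bifurcation by the number of equilibria of an equivariant vector field on a sphere. We construct such a field directly from Hamilton's equations, with one application of the Implicit Function Theorem and no normal forms. One further scalar equation fixes the energy.
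\end{abstract}

\section{Introduction}

Let a compact Lie group $G$ act by linear symplectic maps on a finite dimensional space $(V,\omega)$, and consider $G$--invariant Hamiltonians $h_\lambda$, $\lambda\in\mathbb{R}$, with a common equilibrium at the origin. In a {\bfi Hamiltonian Hopf bifurcation}, imaginary eigenvalues of the linearization meet at $\pm i\nu_\circ$ when $\lambda=\lambda_\circ$ and then leave the imaginary axis. We are concerned with the {\bfi relative periodic orbits (RPOs)} that accompany this collision, that is, with the nearby motions that close up modulo $G$.

For the problem without symmetry the reader may consult~\cite{vdm,bridges,gmsd}. The general symmetric case was treated by Chossat, Ortega, and Ratiu~\cite{cor}, whose main result is their Theorem~3.3.\footnote{Statements and numbering refer to the arXiv version of~\cite{cor}. We have not consulted the journal version or its correction.} It estimates the number of RPOs associated with a small Lie algebra element $\xi$ by the number of equilibria of a $G^\xi\times S^1$--equivariant vector field on a sphere. Their proof passes through the reduction theorem of Vanderbauwhede and van der Meer~\cite{vv}, the equivariant Williamson normal form~\cite{md}, a further Lyapunov--Schmidt reduction, and an expansion of the reduced equation, whose radial part is finally solved for $\lambda$.

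Our proof needs neither of the two normal form theorems, and no reduced equation is expanded. Its ingredients are the following:
\begin{description}
\item[(i)] Hamilton's equations in a rotating frame, as in~\cite{cor}, regarded as an equation $F=0$ on loops. The circle symmetry is then just translation in time. This setting is classical~\cite{gs,mrs}, and Lyapunov--Schmidt methods of this kind were applied to the Hamiltonian Hopf bifurcation in~\cite{bridges,gmsd}.
\item[(ii)] The substitution $x=r(u+w)$ of Crandall and Rabinowitz~\cite{cr}, with $w$ and $\lambda$ as simultaneous unknowns. Here $u$ ranges over the unit sphere of a multidimensional kernel, so we ask only that $F$ be \emph{tangent to that sphere} at $u$. The value of $F$ is then the desired vector field.
\end{description}
The idea of spending $\lambda$ on the radial direction is retained from~\cite{cor}, as is the use of the Euler characteristic to count equilibria.

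\medskip

The contents are arranged in this way:
\begin{itemize}
\item Section~\ref{setup} gives the hypotheses and the linear facts that we need.
\item Section~\ref{main} proves the theorem. This includes the passage to a given energy level, which is asserted in~\cite{cor} but not carried out in the proof there.
\item Section~\ref{both}, which the proof does not use, examines when the estimate is nonzero if the energy and the parameter are both given.
\end{itemize}

\section{Preliminaries and setup}
\label{setup}

The function $h_\lambda(v)$ is smooth in $(\lambda,v)$. We write $\omega(X_{h_\lambda},\cdot)=\bd h_\lambda$, $A_\lambda=DX_{h_\lambda}(0)$, and $A'_\lambda=\partial_\lambda A_\lambda$. The four hypotheses are those of~\cite{cor}. The first two are:
\begin{description}
\item[(H1)] Every $h_\lambda$ vanishes at the origin, together with its differential.
\item[(H2)] $A:=A_{\lambda_\circ}$ is invertible and has eigenvalues $\pm i\nu_\circ$, with $\nu_\circ>0$.
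\end{description}
After translating $\lambda$ and rescaling time, we take $\lambda_\circ=0$ and $\nu_\circ=1$.

\head{The resonance space}
Let $A_{\rm s}$ and $A_{\rm n}$ be the semisimple and nilpotent parts of $A$. They are infinitesimally symplectic and commute with $G$ and with each other. Put
\[
U=\ker(e^{2\pi A_{\rm s}}-I),\qquad J=A_{\rm s}|_U,\qquad N=A_{\rm n}|_U,\qquad V_0=\ker N.
\]
The {\bfi resonance space} $U$ is symplectic, being the fixed space of a semisimple symplectic map. The group $G\times S^1$ acts on it by the maps $ge^{\theta J}$.
\begin{description}
\item[(H3)] $U$ is the direct sum of two complex dual $G\times S^1$--irreducible subspaces, and $N\neq0$.
\end{description}
In~\cite{cor} the condition $N\neq 0$ enters (H3) through the block form
$\left(\begin{smallmatrix}\mathbb{J}&\mathbb{I}\\0&\mathbb{J}\end{smallmatrix}\right)$
of $A|_U$, and $V_0$ is the first block, which is $\ker N$. We will use only that the two summands are irreducible, and not their duality.

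\begin{lemma}
\label{linear}
The space $V_0$ is irreducible and equals ${\rm Im}\,N$. On $V_0$ we have $J^2=-I$ and $\omega=0$. For any invariant inner product on $V_0$ there is a constant $\kappa\neq0$ such that $\omega(Nb,b)=\kappa\|Nb\|^2$ for all $b\in U$.
\end{lemma}

\pf In a sum of two irreducibles, every nonzero proper invariant subspace is irreducible. This applies to $\ker N$ and ${\rm Im}\,N$. They meet nontrivially because $N$ is nilpotent, so they are equal. The invariant subspace $V_0\cap\ker(J^2+I)$ is nonzero by (H2), so it is all of $V_0$. Next, $\omega(Nb,Nc)=-\omega(b,N^2c)=0$. Finally, the form $\omega(Nb,c)$ on $U$ is symmetric, hence depends only on $Nb$ and $Nc$. It thus defines a nonzero invariant symmetric form on $V_0$, which by irreducibility is a multiple of the inner product.\done

\head{The loop space}
Choose a $G$--invariant inner product $a\cdot b$ on $V$ and define $\Omega$ by $\omega(a,b)=\Omega a\cdot b$, so that $\nabla h_\lambda=\Omega X_{h_\lambda}$. Let $\cC^k$ be the Banach space of $2\pi$--periodic $C^k$ maps $\mathbb{R}\to V$. The action $((g,\theta)x)(t)=gx(t+\theta)$ of $G\times S^1$ preserves the $\cC^k$ norm and the product
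\[
\langle x,y\rangle=\frac1{2\pi}\int_0^{2\pi}x(t)\cdot y(t)\,dt .
\]
Both $\Omega A_\lambda$ and $\Omega\frac{d}{dt}$ are symmetric for this product, and hence so is
\[
L:\cC^1\to\cC^0,\qquad Lx=\Omega(Ax-\dot x).
\]
The kernel of $L$ consists of the $2\pi$--periodic solutions of $\dot x=Ax$, namely
\begin{equation}
\label{kernel}
u(t)=e^{tJ}a=a\cos t+Ja\sin t,\qquad a\in V_0 .
\end{equation}
We identify $a$ with $u$. Thus $V_0=\ker L$ carries the product $\langle\cdot,\cdot\rangle$, and $\dot u=Ju$. Let $S$ be the unit sphere of $V_0$, let $P$ be the orthogonal projection onto $V_0$, and let $W^k=\cC^k\cap V_0^\perp$.

The operator $L$ is a compact perturbation of the isomorphism $x\mapsto-\Omega(\dot x+x)$, so it is Fredholm of index zero. By symmetry its range lies in $W^0$, and comparing codimensions we find that
\begin{equation}
\label{iso}
L:W^1\longrightarrow W^0\quad\text{is an isomorphism.}
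\end{equation}

\head{The transversality hypothesis}
Since $V_0$ is irreducible, the number
\[
\sigma(\lambda)=\langle\Omega A_\lambda u,u\rangle=\frac1{2\pi}\int_0^{2\pi}\bd^2h_\lambda(0)(u(t),u(t))\,dt
\]
is the same for all $u\in S$.
\begin{description}
\item[(H4)] $\sigma'(0)\neq0$.
\end{description}

\begin{remark}
\normalfont
In~\cite{cor}, $\sigma(\lambda)\mathbb{I}$ is the $V_0$--block of the Hessian once this has been made $S^1$--invariant. Averaging does not alter an invariant Hessian. Moreover, a normalizing linear symplectic change of variables $I+\lambda C+O(\lambda^2)$ adds to the integrand of $\sigma'(0)$ only the term $2\omega(\dot u,Cu)=\frac{d}{dt}\omega(u,Cu)$, whose mean is zero. The two formulations of (H4) therefore agree.\ \ \ $\blacklozenge$
\end{remark}

\section{Hamiltonian Hopf bifurcation and relative periodic orbits}
\label{main}

\begin{definition}
A solution $v(t)$ of $\dot v=X_{h_\lambda}(v)$ is an {\bfi RPO} with {\bfi relative period} $\tau>0$ and {\bfi phase shift} $g\in G$ if $v(t+\tau)=gv(t)$ for all $t$.
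\end{definition}

Let $\xi$ belong to the Lie algebra of $G$ and let $x\in\cC^1$. By the equivariance of $X_{h_\lambda}$, the curve $v(t)=e^{t\xi}x((1+\alpha)t)$, with $|\alpha|<1$, is a solution if and only if
\begin{equation}
\label{loop}
X_{h_\lambda}(x)=(1+\alpha)\dot x+\xi x .
\end{equation}
It is then an RPO with relative period $\tau=2\pi/(1+\alpha)$ and phase shift $\exp\tau\xi$, and $h_\lambda(x(t))$ is constant and equal to its energy. If $Px=ru$ with $r>0$ and $u\in S$, we say that this RPO has {\bfi drift} $\xi$, {\bfi amplitude} $r$, and {\bfi direction} $u$.

\begin{theorem}
\label{thm}
Assume {\rm (H1)--(H4)}, and let $H$ be a Lie subgroup of $G$ with Lie algebra $\mathfrak h$. There is an $\epsilon>0$ with the following properties. Let $0<r<\epsilon$, let $\xi\in\mathfrak h$ satisfy $\|\xi\|<\epsilon$, and put
\[
\Gamma=G^\xi\times S^1,\qquad G^\xi=\{g\in G\mid{\rm Ad}_g\xi=\xi\}.
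\]
All the RPOs below have drift $\xi$ and amplitude $r$.
\begin{description}
\item[(i)] For each $|\alpha|<\epsilon$ there are a smooth $\Gamma$--equivariant vector field $Y$ and a smooth $\Gamma$--invariant function $\Lambda$ on $S$ such that every equilibrium $u$ of $Y$ is the direction of an RPO of $h_{\Lambda(u)}$ with relative period $2\pi/(1+\alpha)$.
\item[(ii)] For each $|E|<\epsilon r^2$ there is a pair $(Y,\Lambda)$ of the same kind such that every equilibrium $u$ of $Y$ is the direction of an RPO of $h_{\Lambda(u)}$ with energy $E$.
\item[(iii)] For each $|E|<\epsilon r^2$ and each $|\lambda|<\epsilon$ there is a smooth $\Gamma$--equivariant vector field $Z$ on $S$, every equilibrium of which is the direction of an RPO of $h_\lambda$ with energy $E$.
\end{description}
In each case there are at least as many RPOs as equilibria. More precisely, different equilibria give different solutions, and equilibria in different $\Gamma$--orbits give solutions that are not related by $G^\xi$ and time translations. The orbits shrink to the origin, $\Lambda\to0$, and the relative periods tend to $2\pi$ as $(r,\alpha,\xi)$, respectively $(r,E/r^2,\xi)$, tends to zero.
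\end{theorem}

\begin{remark}
\normalfont
Part (iii), for any one value of $r$, gives Theorem~3.3 of~\cite{cor} as it is worded. Part (i) is the form that the proof in~\cite{cor} establishes, in which the parameter depends on the equilibrium. The fields in (i) and (ii) always have equilibria (Corollary~\ref{euler}). No choice of field can guarantee this in (iii), as Section~\ref{example} shows.\ \ \ $\blacklozenge$
\end{remark}

\pf We will apply the Implicit Function Theorem at all points of $S$ at once. By compactness and local uniqueness, the local solutions fit together into one smooth solution, which is unique in a ball independent of $u\in S$. By uniqueness it inherits the symmetries of the equation.

\head{The vector field}
With $x=ry$, equation~(\ref{loop}) becomes $F=0$, where
\[
F(y,\lambda,r,\alpha,\xi)=r^{-1}\nabla h_\lambda(ry)-\Omega\big((1+\alpha)\dot y+\xi y\big).
\]
By (H1) the first term equals $\int_0^1D\nabla h_\lambda(sry)y\,ds$. Hence $F$ is a smooth map into $\cC^0$, also at $r=0$, where that term is $\Omega A_\lambda y$. It is $\Gamma$--equivariant in $y\in\cC^1$.

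Given $u\in S$, we put $y=u+w$ and look for $(w,\lambda)\in W^1\times\mathbb{R}$ such that $F\in T_uS$, that is,
\begin{equation}
\label{tangent}
(I-P)F=0,\qquad\langle F,u\rangle=0 .
\end{equation}
When $(r,\alpha,\xi)=0$, the pair $(w,\lambda)=0$ is a solution because $Lu=0$. The derivative of~(\ref{tangent}) with respect to $(w,\lambda)$ at that point is
\[
W^1\times\mathbb{R}\to W^0\times\mathbb{R},\qquad
(w,\lambda)\mapsto\big(Lw+\lambda(I-P)\Omega A'_0u,\ \lambda\sigma'(0)\big),
\]
which is invertible by~(\ref{iso}) and (H4). So for small $(r,\alpha,\xi)$ there is a unique small solution $w=w(u,r,\alpha,\xi)$, $\lambda=\Lambda(u,r,\alpha,\xi)$. Then
\[
Y(u):=F(u+w,\Lambda,r,\alpha,\xi)\in T_uS
\]
is a smooth $\Gamma$--equivariant vector field on $S$, and wherever it vanishes the loop $x=r(u+w)$ solves~(\ref{loop}). This proves (i).

\head{The energy level}
The function
\[
\cE(u,r,\alpha,\xi)=\frac1{2\pi}\int_0^{2\pi}r^{-2}h_\Lambda(ry)\,dt,\qquad y=u+w,
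\]
is $\Gamma$--invariant. By (H1) it is smooth, with value $\frac12\langle\Omega A_\Lambda y,y\rangle$ at $r=0$. We compute $\cE$ and $\partial_\alpha\cE$ at $(r,\alpha,\xi)=0$.

By Lemma~\ref{linear} there is a $b_0\in U$ with $Nb_0=\dot u(0)$. The loop $b(t)=e^{tJ}b_0$ satisfies $Lb=\Omega Nb=\Omega\dot u$, and after subtracting $Pb$ we may assume that $b\in W^1$. Differentiation of~(\ref{tangent}) shows that $(\partial_\alpha w,\partial_\alpha\Lambda)$ is the unique pair in $W^1\times\mathbb{R}$ with
\[
L\,\partial_\alpha w+(\partial_\alpha\Lambda)\,\Omega A'_0u-\Omega\dot u\in T_uS,
\]
so it equals $(b,0)$. Since $Au=\dot u=Nb$, Lemma~\ref{linear} gives
\begin{equation}
\label{energy}
\cE=\tfrac12\langle\Omega\dot u,u\rangle=0,\qquad
\partial_\alpha\cE=\langle\Omega Nb,b\rangle=\kappa\neq0 .
\end{equation}
Therefore, when $r$, $\xi$, and $E/r^2$ are small, the equation $\cE=E/r^2$ has a unique small solution $\alpha(u)$, which is smooth and $\Gamma$--invariant. Inserting it in $Y$ and $\Lambda$ proves (ii).

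\head{The parameter}
For every loop $y$ we have $\langle F,\dot y\rangle=0$, because $F\cdot\dot y$ is the time derivative of $r^{-2}h_\lambda(ry)-\frac12\omega(\xi y,y)$. Now $Y(u)\in V_0$, while $\dot w\perp V_0$ by integration by parts. Hence
\begin{equation}
\label{horizontal}
\langle Y(u),Ju\rangle=0 .
\end{equation}
With $Y$ and $\Lambda$ as in (ii), the equivariant tangent field
\[
Z(u):=Y(u)+(\Lambda(u)-\lambda)Ju
\]
therefore vanishes exactly where $Y(u)=0$ and $\Lambda(u)=\lambda$. This proves (iii).

\head{The count}
Suppose that the solutions attached to two equilibria $u_1,u_2$ satisfy $v_2(t)=gv_1(t+t_0)$ with $g\in G^\xi$. Writing $s_j=1+\alpha_j$, this means that
\[
x_2(s_2t)=(\gamma x_1)(s_1t),\qquad\gamma=(g\exp t_0\xi,\ s_1t_0)\in\Gamma .
\]
Both loops have a nonzero first harmonic, by~(\ref{kernel}) and because $Px_j\neq0$. So each of $s_1,s_2$ is an integer multiple of the other, and $s_1=s_2$. Hence $x_2=\gamma x_1$, and applying $P$ gives $u_2=\gamma u_1$. In particular, $v_2=v_1$ forces $u_2=u_1$. The last assertion of the theorem follows from the continuity of the implicit functions.\done

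\begin{remark}
\normalfont
No small solution of~(\ref{loop}) escapes the construction. Suppose that $x\neq0$ is a solution and that $\|x\|_{\cC^1}$, $|\lambda|$, $|\alpha|$, $\|\xi\|$ are at most $\delta$. Then $\|Lx\|_{\cC^0}=O(\delta)\|x\|_{\cC^1}$, so $\|x-Px\|_{\cC^1}=O(\delta)\|x\|_{\cC^1}$ by~(\ref{iso}). For small $\delta$ it follows that $x=r(u+w)$ with $w=O(\delta)$, and by uniqueness $x$ comes from an equilibrium of $Y$.\ \ \ $\blacklozenge$
\end{remark}

\begin{corollary}
\label{euler}
Let $\dim V_0=2n$. The fields $Y$ in {\rm (i)} and {\rm (ii)} vanish on at least one $S^1$--orbit, and on at least $n$ of them if the zeros of the induced field on $S/S^1$ are nondegenerate.
\end{corollary}

\pf Since $J^2=-I$ on $V_0$, the quotient $S/S^1$ is $\mathbb{CP}^{n-1}$, whose Euler characteristic is $n$. The Poincar\'e--Hopf Theorem gives the stated number of zeros of the induced field. Over such a zero $Y(u)$ is a multiple of $Ju$, so it vanishes by~(\ref{horizontal}).\done

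\section{Relative periodic orbits with given energy and parameter}
\label{both}

\subsection{Motivating example: an integrable system with $SO(2)$--symmetry}
\label{example}

Let $G=SO(2)$ act on $(q,p)\in\mathbb{C}^2$ by multiplication with $e^{i\varphi}$, and consider the standard model of the bifurcation (see~\cite{vdm}),
\[
h_\lambda=p\cdot iq+\tfrac12|p|^2+\tfrac\lambda2|q|^2-\tfrac14|q|^4,
\]
where the dot is the real inner product. Hamilton's equations are
\[
\dot q=iq+p,\qquad\dot p=ip-\lambda q+|q|^2q .
\]
Here $J=i$, $N(q,p)=(p,0)$, $U=\{p=iq\}\oplus\{p=-iq\}$, and $\sigma(\lambda)=\lambda$, so (H1)--(H4) hold. Along any RPO the function $|q|^2$ is periodic, and at a maximum
\[
0\geq\frac12\frac{d^2}{dt^2}|q|^2=|p|^2-\lambda|q|^2+|q|^4 .
\]
For $\lambda\leq0$ the only RPO is therefore the origin. For $\lambda>0$ we get $|q|\leq\sqrt\lambda$ and $|p|\leq\lambda$ at the maximum, so every RPO has $|E|\leq\lambda^{3/2}+\lambda^2$.

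Thus a nonzero estimate for given $E$ and $\lambda$ can hold in general only on one side of the bifurcation, and only for a range of energies that shrinks with $\lambda$.

\subsection{Existence on one side of the bifurcation}

Within those limits a nonzero estimate does hold. The next result is of Weinstein--Moser type; see~\cite{mrs,ortega} for symmetric results of that kind.

\begin{proposition}
Assume {\rm (H1)--(H4)} and let $\lambda$ be small, with $\lambda\kappa\sigma'(0)>0$. There is a $\delta>0$ such that, whenever $0<|E|<\delta$ and $\|\xi\|<\delta$, there is a smooth $G^\xi\times S^1$--equivariant vector field on $S$ whose equilibria are directions of RPOs of $h_\lambda$ with drift $\xi$ and energy $E$. The count in Theorem~\ref{thm} and the conclusion of Corollary~\ref{euler} apply to this field.
\end{proposition}

\pf Take first $r=0$ and $\xi=0$ in the solution of~(\ref{tangent}). Then $Y=My$, where $y=u+w$ and $M=\Omega(A_\Lambda-(1+\alpha)\frac d{dt})$ is symmetric. As $Y$ is orthogonal to $u$ and to $W^1$, we have $\langle My,y\rangle=0$ and $\langle My,\partial_\alpha y\rangle=0$, whence also $\langle(\partial_\alpha M)y,y\rangle=0$. These identities give
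\[
\partial_\alpha\Lambda\,\langle\Omega A'_\Lambda y,y\rangle=\langle\Omega\dot y,y\rangle=\frac{2\cE}{1+\alpha}.
\]
By~(\ref{energy}) we have, uniformly in $u$,
\[
\cE=\kappa\alpha+O(\alpha^2),\qquad\partial_\alpha\Lambda=\frac{2\kappa}{\sigma'(0)}\,\alpha+O(\alpha^2).
\]
Since $\Lambda=0$ at $\alpha=0$, the equation $\Lambda=\lambda$ has exactly two small roots $\alpha_\pm(u)$, which we label so that $\pm\cE>0$ at $\alpha_\pm$. They are simple, hence smooth and invariant in $u$.

Choose the sign to be that of $E$. At $r=0$, $\alpha=\alpha_\pm(u)$, $\xi=0$, the map
\[
(r,\alpha)\longmapsto\big(r\sqrt{\pm\cE},\ \Lambda\big)
\]
has a triangular Jacobian with nonzero diagonal entries $\sqrt{\pm\cE}$ and $\partial_\alpha\Lambda$. For small $E$ and $\xi$, the Implicit Function Theorem gives smooth $\Gamma$--invariant functions $r(u)>0$ and $\alpha(u)$ at which this map takes the value $(\sqrt{|E|},\lambda)$. Inserting them in $Y$ yields the required field. It satisfies~(\ref{horizontal}), so the proofs of the count and of Corollary~\ref{euler} are unchanged.\done

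\end{document}
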